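\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\I{\mathcal{I}}
\def\m{\mathfrak{m}}
\def\A{\mathrm{A}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title[Weakly-exceptional singularities and $h$-vectors]{Weakly-exceptional quotient singularities and $h$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{We work over $\C$. The abbreviations lc, klt and plt stand for log canonical, Kawamata log terminal and purely log terminal.}

\begin{document}

\begin{abstract}
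We give short proofs of the Cheltsov--Shramov criterion for weak exceptionality of five-dimensional quotient singularities, and of their sufficient condition in dimension six. The relevant log canonical center is arithmetically Cohen--Macaulay, and we argue with its $h$-vector. Bordiga surfaces are excluded by applying Clifford's theorem to their syzygies.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

The resolution graph of a Du Val singularity of type $\mathbb{D}$ or $\mathbb{E}$ has a distinguished vertex, while a graph of type $\mathbb{A}$ has no branch point. Shokurov and Prokhorov carried this distinction over to higher dimensions. A klt singularity is called \emph{weakly-exceptional} if it admits only one plt blow up (see \cite[Definition~4.1]{Pr00}). For quotient singularities this property can be expressed in terms of projective geometry.

Throughout, $G$ is a finite subgroup of $\GL_{n+1}(\C)$, and $\bar{G}$ is its image in $\PGL_{n+1}(\C)$. A \emph{reflection} is an element of $G$ that acts non-trivially on $\P^n$ and fixes a hyperplane pointwise. The group $G$ is \emph{transitive} if $\C^{n+1}$ is an irreducible representation. A \emph{semi-invariant} is an equation of a $\bar{G}$-invariant hypersurface.

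\begin{definition}
An \emph{obstruction} is a $\bar{G}$-invariant effective $\Q$-divisor $D$ on $\P^n$ such that $\deg D<n+1$ and the pair $(\P^n,D)$ is not klt.
\end{definition}

The absence of obstructions is a restatement of the inequality $\mathrm{lct}(\P^n,\bar{G})\ge 1$ for the global log canonical threshold. Like earlier work on the subject, we start from the following fact.

\begin{theorem}[{\cite[\S3]{ChSh11}}]
\label{theorem:lct}
If $G$ has no reflections, then $\C^{n+1}/G$ is weakly-exceptional exactly when there is no obstruction.
\end{theorem}

Explicit criteria in dimensions three and four were found in \cite{ChSh11}. Higher dimensions are the subject of the paper \cite{ChSh14} by Cheltsov and Shramov, whose three main results we now state. A normal projective variety $V$ is of \emph{Fano type} if $(V,\Delta)$ is klt and $-(K_V+\Delta)$ is ample for some effective $\Q$-divisor $\Delta$. The first result holds in every dimension.

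\begin{theorem}[{\cite[Theorem~1.12]{ChSh14}}]
\label{theorem:general}
Assume that $G$ has no reflections and that $\C^{n+1}/G$ is not weakly-exceptional. Then some $\bar{G}$-invariant irreducible, normal and projectively normal subvariety $V\subsetneq\P^n$ of Fano type has the following properties, where $d=\dim V$.
\begin{itemize}
\item[(i)] One has $\deg V\le\binom{n}{d}$ and $h^0(\I_V(d+1))\ge\binom{n}{d+1}$.
\item[(ii)] One has $h^i(\I_V(m))=h^i(\O_V(m))=0$ for $i\ge 1$ and $m\ge 0$.
\item[(iii)] Let $X=V\cap\Pi$ for a general linear subspace $\Pi$ of codimension $k\le d$. Then $h^i(\Pi,\I_X(m))=0$ for $i\ge 1$ and $m\ge k$. If $k=1$ and $d\ge 2$, then $X$ is irreducible and projectively normal, and $h^i(\O_X(m))=0$ for $i,m\ge 1$.
\end{itemize}
\end{theorem}

In dimension five there is a complete answer.

\begin{theorem}[{\cite[Theorem~1.16]{ChSh14}}]
\label{theorem:five}
For a finite group $G\subset\GL_5(\C)$ without reflections, the following are equivalent:
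\begin{itemize}
\item $\C^5/G$ is weakly-exceptional;
\item $G$ is transitive, and all its semi-invariants have degree at least $5$.
\end{itemize}
\end{theorem}

In dimension six there is a sufficient condition. By a \emph{Segre cubic scroll} we mean the Segre image of $\P^1\times\P^2$ in $\P^5$.

\begin{theorem}[{\cite[Theorem~1.17]{ChSh14}}]
\label{theorem:six}
Let $G\subset\GL_6(\C)$ be a finite group without reflections. Assume that
\begin{enumerate}
\item $G$ is transitive;
\item all semi-invariants of $G$ have degree at least $6$;
\item $\bar{G}$ preserves no Segre cubic scroll;
\item $\bar{G}$ preserves no irreducible complete intersection of two quadrics;
\item $\bar{G}$ preserves no irreducible, normal, projectively normal, non-degenerate threefold $X$ of Fano type with rational singularities that has degree~$6$ and sectional genus $3$ and satisfies $h^0(\I_X(2))=0$ and $h^0(\I_X(3))=4$.
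\end{enumerate}
Then $\C^6/G$ is weakly-exceptional.
\end{theorem}

Sakovics went on to classify the groups that occur in dimension five \cite{Sa14}, and studied monomial groups in any prime dimension \cite{Sa14b}.

Most of \cite{ChSh14} is spent on a few possibilities for $V$. In $\P^4$ these are the singular Bordiga surfaces. They are treated using Reider's theorem, the orbits of $\bar{G}$ on ten points in the plane, and automorphism groups of del Pezzo surfaces of degree $2$. In $\P^5$ the long cases are surfaces of degree $6$ and $7$, and threefolds of degree $7$, which need a separate study of space curves of genus $5$.

Our aim is to prove the three theorems without this geometry. We note that the coordinate ring of $V$ is Cohen--Macaulay, and that the length of its $h$-vector is bounded by the degree of the obstruction. This gives Theorem~\ref{theorem:general} and leaves a short list of $h$-vectors in $\P^4$ and $\P^5$. A Bordiga surface has four cubic equations with three linear syzygies, and these two dimensions alone force an invariant quadric (Lemma~\ref{lemma:Bordiga}). Each of the long cases in $\P^5$ is settled in a few lines, by linkage or by the linear system $|K_V+H|$.

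We use no result proved in \cite{ChSh14}, but we keep several of its ideas. The use of a minimal lc center comes from \cite{ChSh11,ChSh14}, and has its roots in Nadel's work \cite{Na90}. Our treatment of varieties of minimal degree, of the quintic del Pezzo surface and of threefolds of degree $8$ is adapted from \cite{ChSh14}. The construction of a scroll from a pencil is classical (see \cite{EH87}). Group actions on syzygies are a familiar tool for surfaces in $\P^4$ (see \cite{ADHPR}).

Section~\ref{section:center} describes the variety $V$ and contains the proof of Theorem~\ref{theorem:general}. Theorems~\ref{theorem:five} and~\ref{theorem:six} are proved in Sections~\ref{section:five} and~\ref{section:six}.

\section{The minimal center}
\label{section:center}

Put $S=\C[x_0,\ldots,x_n]$, and write $S_k$ for its part of degree $k$. From now on ``invariant'' means $\bar{G}$-invariant. Obstructions can be produced by averaging.

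\begin{lemma}
\label{lemma:average}
Let $W\subset S_k$ be a non-zero subrepresentation whose common zero locus has a component of codimension at most $r$. If $rk\le n$, then there is an obstruction of degree $rk$.
\end{lemma}

\begin{proof}
Take a non-zero $F\in W$. The divisor $\frac{r}{|G|}\sum_{\gamma\in G}\mathrm{div}(\gamma F)$ has multiplicity at least $r$ along that component, so it is not klt.
\end{proof}

We need two standard facts about an lc pair $(\P^n,D)$, where $D$ is an effective $\Q$-divisor of degree $e$. Here $H$ is the hyperplane class.
\begin{itemize}
\item \emph{Vanishing} (\cite{Am03}, \cite[Theorem~8.1]{Fu11}). If $Z$ is a union of lc centers with its reduced structure, then $H^i(\I_Z(m))=0$ for $i\ge 1$ and $m>e-n-1$.
\item \emph{Subadjunction} (\cite[Proposition~1.5, Theorem~1.6]{Ka97}, \cite[Theorem~1]{Ka98}). The intersection of two lc centers is a union of lc centers. A minimal lc center $V$ is normal with rational singularities. For each rational $\epsilon>0$ there is a klt pair $(V,\Delta)$ with $\Delta\ge 0$ and $K_V+\Delta\sim_{\Q}(e-n-1+\epsilon)H|_V$.
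\end{itemize}

\begin{proposition}
\label{proposition:center}
Suppose that there is an obstruction of degree $e$. Then there is an invariant irreducible normal subvariety $V\subsetneq\P^n$ of Fano type with rational singularities, such that $H^i(\I_V(m))=0$ for $i\ge 1$ and $m\ge 0$. Its homogeneous coordinate ring $R=S/I$ is Cohen--Macaulay, with Hilbert series
$$
\frac{h_0+h_1t+\ldots+h_dt^d}{(1-t)^{d+1}},\qquad d=\dim V.
$$
Moreover, $h_i=0$ for $i>e-c$, where $c=n-d$.
\end{proposition}

\begin{proof}
Multiplying the obstruction by its log canonical threshold does not increase $e$. So we may assume that the pair is lc and not klt. Vanishing with $i=1$ and $m=0$ shows that every union of lc centers is connected. Hence any two minimal centers meet, and therefore coincide. The unique minimal center $V$ is invariant. By subadjunction it is normal, has rational singularities and is of Fano type.

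Let $\m\subset S$ be the irrelevant ideal. We have $H^0_{\m}(R)=0$, and for $1\le i\le d+1$ the space $H^i_{\m}(R)_m$ embeds into $H^i(\I_V(m))$. So it vanishes for $m>e-n-1$, and in particular for $m\ge 0$. For $m<0$ it equals $H^{i-1}(\O_V(m))$. This is zero for $i\le d$ by Kodaira vanishing, which is valid for rational singularities. Thus $R$ is Cohen--Macaulay.

Let $s$ be the degree of the numerator of the Hilbert series. Since $R$ is Cohen--Macaulay, the top non-zero degree of $H^{d+1}_{\m}(R)$ is $s-d-1$ (see \cite[\S\S3.6, 4.4]{BH}). Hence $s-d-1\le e-n-1$, that is, $s\le e-c<d+1$.
\end{proof}

We keep this notation for the rest of the paper, and call $h=(h_0,\ldots,h_d)$ the \emph{$h$-vector} of $V$. The quotient of $R$ by $d+1$ general linear forms is an Artinian ring $\bar{S}/\bar{I}$, where $\bar{S}$ is a polynomial ring in $c$ variables. Its Hilbert function is $h$, and $\bar{I}$ has the same graded Betti numbers as $I$. In particular, $\deg V=\sum h_i$, and
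\begin{equation}
\label{equation:ideal}
\dim I_k\ \ge\ \dim\bar{I}_k=\binom{c+k-1}{k}-h_k,\quad\text{with equality if } I_{k-1}=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:general}]
Theorem~\ref{theorem:lct} gives an obstruction, and we take $V$ from Proposition~\ref{proposition:center}. The vanishing of $H^i(\I_V(m))$ gives projective normality and~(ii). We have
$$
\deg V=\sum_{i=0}^d h_i\le\sum_{i=0}^d\binom{c+i-1}{i}=\binom{n}{d}.
$$
The second inequality in (i) is \eqref{equation:ideal} for $k=d+1$.

For a general hyperplane $\Pi$ there is an exact sequence
$$
0\to\I_V(m-1)\to\I_V(m)\to\I_{X/\Pi}(m)\to 0.
$$
Repeating this step $k$ times gives the first claim of (iii). If $k=1$ and $d\ge 2$, then $X$ is irreducible and normal by the Bertini theorems. The remaining claims then follow from the first one, just as for $V$.
\end{proof}

The $h$-vector also controls the canonical class of $V$. From now on $H$ denotes a hyperplane section of $V$.

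\begin{lemma}
\label{lemma:numerics}
If $d\ge 2$, then $V$ has sectional genus $g=1+\sum(i-1)h_i$, and
\begin{gather*}
K_V\cdot H^{d-1}=\sum(2i-d-1)h_i<0,\\
h^0(K_V+H)=h_d,\qquad h^0(K_V+2H)=(d+1)h_d+h_{d-1}.
\end{gather*}
\end{lemma}

\begin{proof}
A general curve section of $V$ lies in the smooth locus and has Hilbert polynomial $\sum h_i(m+1-i)$. This gives $g$, and adjunction gives $K_V\cdot H^{d-1}$. The latter is negative because $V$ is of Fano type. Finally, $\chi(\O_V(m))=\sum h_i\binom{m+d-i}{d}$. So for $m\ge 1$ Serre duality and Kodaira vanishing give
\[
h^0(K_V+mH)=(-1)^d\chi\big(\O_V(-m)\big)=\sum h_i\binom{m+i-1}{d}.\qedhere
\]
\end{proof}

We end this section with a reduction common to dimensions five and six.

\begin{lemma}
\label{lemma:minimal}
Let $n\in\{4,5\}$, and let $G$ be transitive with no semi-invariants of degree at most $4$. Suppose that $Y\subsetneq\P^n$ is an invariant irreducible subvariety with $\deg Y=\operatorname{codim}Y+1$. Then $n=5$, and there is an invariant Segre cubic scroll.
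\end{lemma}

\begin{proof}
By the assumptions on $G$, the variety $Y$ is non-degenerate, is not a cone, and is not a quadric. By the theorem of del Pezzo and Bertini \cite[Theorem~1]{EH87}, it is the Veronese surface in $\P^5$ or a smooth rational normal scroll. The first case is impossible, because the secant variety would be an invariant cubic hypersurface.

So $Y=\P(\O(a_1)\oplus\ldots\oplus\O(a_r))$ over $\P^1$, with $a_i\ge 1$ and $\sum(a_i+1)=n+1$. The ruling is unique, since $Y$ is not a quadric surface. Hence the sections of least degree span an invariant linear subspace, so all $a_i$ are equal to one number $a$, and $r(a+1)=n+1$.

If $r=1$, then $\bar{G}\subset\PGL_2(\C)$ acts on $\P^n$ as on binary forms of degree $n$. This is impossible, since binary quartics have an invariant of degree $2$ and binary quintics have one of degree $4$. Thus $n=5$, and $(r,a)$ is $(3,1)$ or $(2,2)$. In the first case $Y$ is a Segre cubic scroll. In the second, $Y$ is $\P^1\times\P^1$ embedded by $\O(1,2)$, and the planes of its conics sweep out a Segre cubic scroll.
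\end{proof}

\begin{corollary}
\label{corollary:reduction}
Let $n\in\{4,5\}$, and let $G$ be transitive with no semi-invariants of degree at most $n$. If $n=5$, assume also that no Segre cubic scroll is invariant. Then the variety $V$ of Proposition~\ref{proposition:center} satisfies
$$
c\ge 2,\qquad d\ge 2,\qquad h_1=c,\qquad h_2>0,\qquad \dim I_2=\binom{c+1}{2}-h_2\ne 1.
$$
\end{corollary}

\begin{proof}
Transitivity gives $I_1=0$, so \eqref{equation:ideal} gives the formulas for $h_1$ and $\dim I_2$. If $c=1$, then $V$ is an invariant hypersurface of degree at most $n$. If $\dim I_2=1$, there is an invariant quadric. If $h_2=0$, then $h_i=0$ for all $i\ge 2$, so $\deg V=c+1$, contrary to Lemma~\ref{lemma:minimal}. Finally, $h_2>0$ forces $d\ge 2$.
\end{proof}

\section{Dimension five}
\label{section:five}

In this section $n=4$. The proof of Theorem~\ref{theorem:five} rests on two lemmas from linear algebra and representation theory.

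\begin{lemma}
\label{lemma:pencil}
If $G$ is transitive and preserves a pencil of quadrics, then it has a semi-invariant of degree at most $4$.
\end{lemma}

\begin{proof}
Suppose that every member of the pencil is singular. View the members as symmetric bilinear forms on $\C^5$. By transitivity, $\C^5$ is spanned by the kernels of finitely many members $q_1,\ldots,q_r$. Take a further member $q$ and a non-zero $v\in\ker q$. For $w\in\ker q_i$, both $q$ and $q_i$ vanish on $(v,w)$, and hence so does every member. Thus $v$ lies in the common kernel of the pencil. This is a non-zero proper subrepresentation, which is a contradiction.

So the discriminant cuts out an invariant divisor of degree $5$ on the pencil, and $G$ has an orbit of odd length there. All orbits of the tetrahedral, octahedral and icosahedral groups on $\P^1$ have even length. Hence $G$ acts on the pencil through a cyclic or dihedral group, and has an orbit of length at most $2$. The union of the quadrics in this orbit is invariant.
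\end{proof}

For the second lemma we recall three classical facts.
\begin{itemize}
\item \emph{Clifford} \cite[Theorem~6.2]{Is76}. When an irreducible representation of a finite group is restricted to a normal subgroup, all its irreducible constituents have the same dimension and the same multiplicity.
\item \emph{It\^o} \cite[Theorem~6.15]{Is76}. The dimension of an irreducible representation divides the index of every abelian normal subgroup.
\item \emph{Blichfeldt} \cite[Chapter~V]{Bl17}. A finite subgroup of $\PGL_3(\C)$ that fixes no point and preserves no triple of non-collinear points is isomorphic to $\A_5$ or $\A_6$, or has order $36$, $72$, $168$ or $216$.
\end{itemize}

\begin{lemma}
\label{lemma:Bordiga}
Let $G$ be transitive. Suppose that there are representations $A$ and $B$ of $G$, of dimensions $3$ and $4$, and an equivariant embedding $A\subset B\otimes S_1$. Then $G$ has a semi-invariant of degree $2$.
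\end{lemma}

\begin{proof}
We first claim that a normal subgroup $N\subset G$ which preserves a line $\C a\subset A$ has index divisible by $5$. The tensor $a$ is a non-zero map $B^{\vee}\to S_1$. Its image is preserved by $N$ and has dimension at most $4$, so $S_1$ is reducible as a representation of $N$. Since $5$ is prime, Clifford's theorem shows that $S_1$ is a sum of five characters of $N$. Thus $N$ is abelian, and the claim follows from It\^o's theorem.

By the claim, $G$ fixes no point of the plane $\P(A)$ of lines in $A$. It preserves no triple of points either, since the kernel of the action on such a triple has index dividing $6$. Now let $N$ be the kernel of $G\to\PGL(A)$. By the claim again, $5$ divides $|G/N|$. So $G/N$ is $\A_5$ or $\A_6$ by Blichfeldt's list.

The equivariant map $A\otimes B^{\vee}\to S_1$ is non-zero, hence surjective. As $N$ acts on $A$ by scalars, at most four distinct characters of $N$ occur in $S_1$. By Clifford's theorem their number divides $5$, so there is only one. Thus $N$ consists of scalar matrices, and $\bar{G}\cong G/N$ because $G/N$ is simple.

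The Schur multipliers of $\A_5$ and $\A_6$ have orders $2$ and $6$, which are prime to $5$. Hence the action of $\bar{G}$ on $\P^4$ lifts to an irreducible linear representation of $\bar{G}$. All characters of $\A_5$ and $\A_6$ are real (see \cite{Atlas}). So this representation preserves a non-degenerate bilinear form, either symmetric or skew. The dimension is odd, so the form is symmetric and defines an invariant quadric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:five}]
If $G$ is not transitive, apply Lemma~\ref{lemma:average} with $k=1$ and $r=4$. If $G$ has a semi-invariant of degree $k\le 4$, apply it with $r=1$. In both cases there is an obstruction, so $\C^5/G$ is not weakly-exceptional.

Conversely, let $G$ be transitive with no semi-invariants of degree at most~$4$, and suppose that there is an obstruction. By Corollary~\ref{corollary:reduction} we have $c=d=2$ and $\dim I_2=3-h_2\in\{0,2\}$. Lemma~\ref{lemma:pencil} rules out $\dim I_2=2$. So $h=(1,2,3)$, which means that $\bar{I}=(x,y)^3\subset\C[x,y]$. This ideal has four cubic generators and three linear syzygies, and hence so does $I$. Therefore Lemma~\ref{lemma:Bordiga} applies to
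$$
B=I_3,\qquad A=\ker\big(I_3\otimes S_1\to I_4\big),
$$
and gives a semi-invariant of degree $2$. This is a contradiction.
\end{proof}

\section{Dimension six}
\label{section:six}

In this section $n=5$, and $G$ satisfies conditions (1)--(5) of Theorem~\ref{theorem:six}. Suppose that $\C^6/G$ is not weakly-exceptional. Choose an obstruction, \emph{taking it of degree $e\le 4$ if this is possible}, and let $V$ be given by Proposition~\ref{proposition:center}. By Corollary~\ref{corollary:reduction}, it is a surface or a threefold.

We will use twice the following remark on linkage. The variety $V$ cannot be a component of an invariant complete intersection of degree $\deg V+1$. Indeed, the residual cycle would be an invariant linear subspace, contrary to~(1).

\begin{lemma}
\label{lemma:surface}
One has $d\ne 2$.
\end{lemma}

\begin{proof}
Suppose that $d=2$. Then $h=(1,3,h_2)$ with $h_2>0$, and
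$$
\deg V=4+h_2,\qquad \dim I_2=6-h_2=-K_V\cdot H>0
$$
by Corollary~\ref{corollary:reduction} and Lemma~\ref{lemma:numerics}. Since $h_2\ne 0$, Proposition~\ref{proposition:center} gives $e\ge c+2=5$. By our choice, there is then no obstruction of degree $4$. So Lemma~\ref{lemma:average} shows that the zero locus of $I_2$ has codimension at least $3$. In particular $\dim I_2\ge 3$, that is, $h_2\le 3$.

\emph{Case $h_2=3$.} The three quadrics of $I_2$ define an invariant complete intersection of degree $8$, while $\deg V=7$. This contradicts the remark on linkage.

\emph{Case $h_2=2$.} By Lemma~\ref{lemma:numerics}, the space $P=H^0(K_V+H)$ has dimension~$2$, and $h^0(K_V+2H)=9$. So the representation
$$
C=\ker\big(P\otimes S_1\to H^0(K_V+2H)\big)
$$
has dimension $k\ge 12-9=3$. After a choice of bases, the inclusion $C\subset P\otimes S_1$ is a $2\times k$ matrix of linear forms. Since $V$ is irreducible and non-degenerate, $C$ contains no non-zero tensor $\sigma\otimes l$. This says that the matrix is $1$-generic: every non-trivial combination of its rows has linearly independent entries. The $2\times 2$ minors of such a matrix define an irreducible variety of codimension $k-1$ and degree $k$ (see \cite[Theorem~6.4]{Ei05} and \cite{EH87}). This variety is invariant, which contradicts Lemma~\ref{lemma:minimal} and~(3).

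\emph{Case $h_2=1$.} The system $|K_V+H|$ is non-empty and $(K_V+H)\cdot H=0$, so $K_V\sim -H$. Having rational Gorenstein singularities, $V$ is a quintic del Pezzo surface with Du Val singularities. Its minimal resolution has Picard rank $5$, so $V$ has at most four singular points. These cannot span $\P^5$, so $V$ is smooth by (1). The sum of its ten lines is an invariant divisor in $|-2K_V|=|2H|$. Thus $R_2=H^0(2H)$ has a one-dimensional subrepresentation. By complete reducibility so does $S_2$, which contradicts~(2).
\end{proof}

\begin{lemma}
\label{lemma:threefold}
One has $h=(1,2,3,0)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:surface} we have $d=3$ and $c=2$. Corollary~\ref{corollary:reduction} gives $\dim I_2=3-h_2\in\{0,2\}$. Since $I$ is prime, its non-zero forms of least degree are irreducible. So if $\dim I_2=2$, then $V$ lies in a complete intersection of two quadrics. As $\deg V\ge 1+2+1$, it equals this intersection, contrary to~(4).

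Thus $I_2=0$ and $h=(1,2,3,h_3)$. By \eqref{equation:ideal} and Lemma~\ref{lemma:numerics},
$$
\deg V=6+h_3,\qquad \dim I_3=4-h_3,\qquad K_V\cdot H^2=2h_3-8<0,
$$
so $h_3\le 3$. If $h_3=3$, there is an invariant cubic, contrary to (2). If $h_3=2$, the two cubics of $I_3$ define an invariant complete intersection of degree $9$, while $\deg V=8$. This contradicts the remark on linkage. If $h_3=1$, then $|K_V+H|$ consists of a single divisor, of degree $(K_V+H)\cdot H^2=-6+7=1$. This divisor is an invariant plane, contrary to (1). Hence $h_3=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:six}]
By Lemmas~\ref{lemma:threefold} and~\ref{lemma:numerics}, the threefold $V$ has degree $6$ and sectional genus $3$. By \eqref{equation:ideal} we have $I_1=I_2=0$ and $\dim I_3=4$. By Proposition~\ref{proposition:center} it is invariant, irreducible, normal, projectively normal and of Fano type, with rational singularities. This contradicts~(5).
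\end{proof}

\end{document}
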